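# The Hankel-transform test for Wishart distributions: all shape parameters, a complete asymptotic expansion, and the exact spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadjicosta and Richards found the limiting null distribution of their goodness-of-fit statistic for $m\times m$ Wishart matrices when the shape satisfies $\alpha>\max\{m-\frac12,\frac{m+3}2\}$. We prove the limit theorem for every shape for which a Wishart law exists, including the singular ones. We strengthen it to an expansion of the distribution function to all orders in $1/n$, and show that the rate of convergence is exactly $1/n$ when the matrices have rank at least two. We also settle three questions left open by these authors: the multiplicities of the eigenvalues in the limit law, their conjecture on the spectrum for $m=1$, and Wieand's condition.

## 1. Introduction

### 1.1 The statistic

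Write $\operatorname{etr}=\exp\operatorname{tr}$. The Wishart law $W_m(\alpha,\Sigma)$, with $\Sigma>0$, is defined by $E\operatorname{etr}(-SX)=\det(I+S\Sigma^{-1})^{-\alpha}$. For $\alpha>0$ it exists exactly when $\alpha$ lies in the Gindikin set [PR]
$$\Lambda_m=\{\tfrac12,1,\dots,\tfrac{m-1}2\}\cup(\tfrac{m-1}2,\infty).$$
Its rank is $\ell=m$ if $\alpha>\frac{m-1}2$, and $\ell=2\alpha$ otherwise.

Let $P_0=W_m(\alpha,I)$, and let $\Omega$ be the set of positive semidefinite matrices of rank at most $\ell$. Let $\mathbb H$ be the real Hilbert space of orthogonally invariant functions in $L^2(P_0)$.

Let $C_\kappa$ be the zonal polynomials and $[\alpha]_\kappa=\prod_i(\alpha-\frac{i-1}2)_{\kappa_i}$. Put
$$J(T,X)=\sum_\kappa\frac{(-1)^{|\kappa|}C_\kappa(T)C_\kappa(X)}{d_\kappa},\qquad d_\kappa=|\kappa|!\,[\alpha]_\kappa C_\kappa(I_m)>0 .$$
Unless stated otherwise, $\kappa$ runs over partitions with at most $\ell$ parts.

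For a sample $X_1,\dots,X_n$ with $n\ge m$ and mean $\bar X$, set $Y_j=\bar X^{-1/2}X_j\bar X^{-1/2}$ and
$$Z_n(T)=\frac1{\sqrt n}\sum_{j=1}^n\big[J(T,Y_j)-\operatorname{etr}(-T/\alpha)\big],\qquad \mathbf T_n^2=\|Z_n\|_{\mathbb H}^2 .$$
For $\alpha>m-\frac12$ this is the statistic of [HR2]. It is invariant under $X_j\mapsto AX_jA'$ for invertible $A$, so its null law does not depend on $\Sigma$.

Let $\mathcal S$ be the integral operator on $\mathbb H$ with kernel
$$K(S,T)=\operatorname{etr}\Big(-\frac{S+T}\alpha\Big)\Big[J(-\alpha^{-2}S,T)-1-\frac{\operatorname{tr}S\,\operatorname{tr}T}{m\alpha^3}\Big].$$
Let $\delta_1\ge\delta_2\ge\cdots$ be its positive eigenvalues. Let $G_0$ be the distribution function of $\sum_i\delta_ig_i^2$, where the $g_i$ are independent standard normal variables.

Define $s\in(0,1)$ by $\alpha s=(1-s)^2$, and put
$$a=m\alpha,\qquad q=s^2,\qquad \rho_k=(1-s)^{2a}q^k,\qquad c_k=(a)_k/k! .$$
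Let $\nu_k$ be the number of partitions of $k$ into at most $\ell$ parts.

### 1.2 Previous results

The main theorem of Hadjicosta and Richards [HR2, Theorem 3.5] assumes $m\ge2$ and $\alpha>\max\{m-\frac12,\frac{m+3}2\}$. It states that $Z_n$ converges in law to a centred Gaussian element with covariance $\mathcal S$, so that $\mathbf T_n^2$ has limit law $G_0$. For $m=1$ this was proved for $\alpha=1$ in [BT] and for $\alpha\ge\frac12$ in [HR1]. These theorems give no rate.

In the same range, [HR2] gives an equation for the eigenvalues of $\mathcal S$ other than the $\rho_k$. It shows that $\rho_k$, for $k\ge3$, has multiplicity $\nu_k-2$, $\nu_k-1$ or $\nu_k$. It leaves the exact multiplicities and Wieand's condition open. For $m=1$, [HR1] conjectures that no $\rho_k$ is an eigenvalue; see also the end of [HR2, §3.3].

To my knowledge these are still the best results for this statistic. The related literature is as follows.

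- Later tests for positive definite matrices treat the two-sample problem [L, O].
- First-order limits for degenerate $V$-statistics with estimated parameters are obtained in [CMO].
- Covariance spectra are approximated numerically in [EJM], and are analysed for tests of normality in [EEHOR].
- For degenerate statistics with a fixed kernel, expansions are due to Götze [G], and $O(1/n)$ bounds to Bentkus and Götze [BG]. These do not apply directly here, because every $Y_j$ depends on the whole sample, and linearizing in $\bar X$ already causes an error of order $n^{-1/2}$.

### 1.3 New results

Throughout, $m\ge1$ and $\alpha\in\Lambda_m$ are arbitrary and fixed.

**Theorem 1.** Let $X_1,X_2,\dots$ be i.i.d. $W_m(\alpha,\Sigma)$.

(a) $Z_n$ converges in law in $\mathbb H$ to a centred Gaussian element $Z$ with covariance $\mathcal S$.

(b) There are bounded smooth functions $G_1,G_2,\dots$, depending only on $m$ and $\alpha$, such that for every integer $p\ge1$,
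$$\sup_{x\in\mathbb R}\Big|P(\mathbf T_n^2\le x)-\sum_{j=0}^{p-1}n^{-j}G_j(x)\Big|=O(n^{-p}).$$

(c) If $\ell\ge2$, that is, if $m\ge2$ and $\alpha>\frac12$, then $G_1\not\equiv0$. Hence $n\sup_x|P(\mathbf T_n^2\le x)-G_0(x)|$ has a finite positive limit.

In particular, the test based on asymptotic critical values has size error $O(1/n)$. In rank one we do not claim that this rate is attained.

For the spectrum, define
$$A_i(z)=\sum_{k\ge0}\frac{c_kq^kk^i}{\rho_k-z},\qquad F_l=\sum_{k\ge0,\ k\ne l}\frac{c_k(k-l)^2}{1-q^{\,l-k}} .$$

**Theorem 2.**

(a) A positive $z\notin\{\rho_k\}$ is an eigenvalue of $\mathcal S$ if and only if $A_0(z)A_2(z)=A_1(z)^2$. Every such eigenvalue is simple.

(b) The multiplicity of $\rho_l$ is $\nu_l-1$ if $F_l\ne0$, and $\nu_l$ if $F_l=0$.

(c) At most one $l$ has $F_l=0$, and it satisfies $1\le l<m(1-s)$. For $m=1$ there is therefore no such $l$, and the conjecture of [HR1] holds for all $\alpha>0$. For each $m\ge2$, the set of $\alpha\in\Lambda_m$ admitting such an $l$ is finite and nonempty.

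The equation in (a) is a form of the one in [HR2]. Its range of validity and the simplicity of the eigenvalues are new.

**Theorem 3.** Let $\{P_\theta\}$ be laws with mean $\alpha I$ whose densities $dP_\theta/dP_0$ are bounded in $L^2(P_0)$. Put $b(\theta)=\|E_\theta J(\cdot,X/\alpha)-\operatorname{etr}(-\,\cdot/\alpha)\|_{\mathbb H}$. There is $C$ such that, for all $n\ge m$, $\varepsilon>0$ and $\theta$ with $b(\theta)>0$,
$$P_\theta\big(|n^{-1/2}\mathbf T_n-b(\theta)|>\varepsilon b(\theta)\big)\le\frac{C(1+\varepsilon^{-2})}{n\,b(\theta)^2}.$$

The alternatives of [HR2, §5] satisfy these hypotheses for small $\theta$. Thus Wieand's condition [W] holds: sample sizes of order $b(\theta)^{-2}$ suffice, whereas [HR2, §5.2] needs order $b(\theta)^{-4}$.

**Method.** Lemma 4 shows that the Bessel kernel is smooth, with polynomial bounds, as a Hilbert-space-valued function of a matrix square root. This avoids the negative moments of the smallest eigenvalue used in [HR2]. For the expansion we use Götze's symmetrization [G], after removing the estimated parameter by Basu's theorem. Conditioning goodness-of-fit statistics on a sufficient statistic is a known idea; see [Lo].

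Constants $C,c,N$ may change from line to line and never depend on $n$ or $t$. Matrix norms are Frobenius norms. Until Section 7 all observations have law $P_0$.

## 2. Smoothness of the kernel

We use two classical identities [Mu, §§7.2, 7.4]. With normalized Haar measure on $O(m)$,
$$\int C_\kappa(AHBH')\,dH=\frac{C_\kappa(A)C_\kappa(B)}{C_\kappa(I_m)},\qquad \int\frac{(2\operatorname{tr}MH)^{2k}}{(2k)!}\,dH=\sum_{|\kappa|=k}\frac{C_\kappa(MM')}{k!\,[m/2]_\kappa}. \tag{1}$$
Here $A,B$ are symmetric, $M$ is a real $m\times m$ matrix, and $\kappa$ has at most $m$ parts.

We also use Weber's integral:
$$\int J(S,X)J(T,X)\,dP_0(X)=\operatorname{etr}(-S-T)\,J(-S,T),\qquad S,T\in\Omega. \tag{2}$$
For $\alpha>\frac{m-1}2$, this is Herz's formula [H, (5.8)], quoted as [HR2, (2.15)], averaged over $O(m)$.

The case $\alpha=\ell/2$ with $\ell<m$ reduces to the nonsingular case with dimension $\ell$ and shape $m/2$. Indeed, $C_\kappa$ depends only on the nonzero eigenvalues, and these have the same law under $W_m(\ell/2,I)$ and $W_\ell(m/2,I)$. Also $d_\kappa$ is the same in both cases, because $C_\kappa(I_m)/[m/2]_\kappa$ does not depend on $m$.

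On $\Omega$ we have $C_\kappa\ge0$, $\sum_{|\kappa|=k}C_\kappa(X)=(\operatorname{tr}X)^k$ and $C_\kappa(T)\le(\operatorname{tr}T)^{|\kappa|}C_\kappa(I_m)$. Also $[\alpha]_\kappa\ge c^{|\kappa|}|\kappa|!$. So the series for $J$ is dominated by $\exp(C\sqrt{\operatorname{tr}T\operatorname{tr}X})$, which justifies termwise integration.

Put $\Phi(X)=J(\cdot,X)$. By (2), $\Phi(X)\in\mathbb H$ for $X\in\Omega$.

**Lemma 4.** There is a smooth map $\Psi:\mathbb R^{m\times m}\to\mathbb H$ with $\Psi(M)=\Phi(MM')$ whenever $\operatorname{rank}M\le\ell$, and with $\|D^k\Psi(M)\|\le C_k(1+\|M\|)^N$ for all $k\ge0$.

*Proof.* For complex $M$, with $M'$ the unconjugated transpose, define the sequence
$$\phi(M)=\big(\operatorname{etr}(-MM')\,C_\kappa(MM')\,d_\kappa^{-1/2}\big)_\kappa .$$
Apply the second identity in (1) to $L'H_1M$, and average over $H_1$ using the first. This gives
$$\sum_{|\kappa|=k}\frac{C_\kappa(LL')C_\kappa(MM')}{k!\,[m/2]_\kappa C_\kappa(I_m)}=\iint\frac{(2\operatorname{tr}L'H_1MH_2)^{2k}}{(2k)!}\,dH_1\,dH_2,$$
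where $\kappa$ has at most $m$ parts. This is a polynomial identity, so it holds for complex $L,M$. For $L=\overline M$, the terms on the left are nonnegative and the right side is at most $(2\|M\|^2)^{2k}/(2k)!$.

If $\kappa$ has at most $\ell$ parts, then $[m/2]_\kappa/[\alpha]_\kappa$ is a product of $\ell$ ratios of rising factorials with positive bases. It is therefore at most $C(1+|\kappa|)^N$. Hence
$$\|\phi(M)\|_{\ell^2}^2\le Ce^{-2\operatorname{Re}\operatorname{tr}MM'}\sum_k(1+k)^N\frac{(2\|M\|^2)^{2k}}{(2k)!}\le C(1+\|M\|)^{2N}e^{4\|\operatorname{Im}M\|^2},$$
because $\|M\|^2-\operatorname{Re}\operatorname{tr}MM'=2\|\operatorname{Im}M\|^2$.

Thus $\phi$ is locally bounded with entire coordinates, so it is entire. Cauchy's estimates on polydiscs of radius one bound its $k$th derivative at real $M$ by $C_k(1+\|M\|)^N$.

For real $L,M$ of rank at most $\ell$, (2) says that $\langle\phi(L),\phi(M)\rangle=\langle\Phi(LL'),\Phi(MM')\rangle$. So $\phi(M)\mapsto\Phi(MM')$ extends to a linear isometry $V$ on the closed span of these vectors. Extend $V$ by zero on the orthogonal complement and take $\Psi=V\phi$. ∎

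For symmetric $B$ with $\|B\|\le\frac12$ and $X\in\Omega$, put
$$\Xi(B,X)=\Psi\big((I+B)^{-1/2}(X/\alpha)^{1/2}\big).$$
Lemma 4 gives
$$\|D_B^k\,\Xi(B,X)\|\le C_k(1+\operatorname{tr}X)^{N_k}. \tag{3}$$
Let $B_n=\bar X/\alpha-I$ and $\mu_0(T)=\operatorname{etr}(-T/\alpha)$. On the event $\|B_n\|\le\frac12$,
$$Z_n=n^{-1/2}\sum_j\big(\Xi(B_n,X_j)-\mu_0\big). \tag{4}$$

## 3. The spectrum

Write $r=\operatorname{tr}X$ and $\Theta=X/r$. Under $P_0$ these are independent, and $r$ has the gamma law with shape $a$.

Define $\mathcal Tf(T)=E[J(T,X/\alpha)f(X)]$. This operator is self-adjoint, and it is Hilbert–Schmidt by Lemma 4. Let $\Pi$ be the orthogonal projection of $\mathbb H$ onto $\operatorname{span}\{1,r\}$.

Rescaling (2) gives, for $y>-1$ and $T,Y\in\Omega$,
$$E\big[e^{-yr}J(T,X/\alpha)J(Y,X)\big]=(1+y)^{-a}\operatorname{etr}\Big(-\frac{T/\alpha+Y}{1+y}\Big)J\Big(-\frac{T}{\alpha(1+y)^2},Y\Big). \tag{5}$$
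Take $Y=0$, and evaluate and differentiate at $y=0$. We obtain $\mathcal T1=\mu_0$ and $\mathcal T(r-a)=-\mu_1$, where $\mu_1(T)=\alpha^{-1}(\operatorname{tr}T)\mu_0(T)$. Since $\operatorname{Var}r=a$, these formulas and (2) show that
$$\mathcal S=\mathcal T(I-\Pi)\mathcal T. \tag{6}$$

Let $\mathcal P_k$ be the space of symmetric polynomials of degree at most $k$ in the $\ell$ largest eigenvalues, with $\mathcal P_{-1}=\{0\}$. The $C_\kappa$ with $|\kappa|\le k$ form a basis of $\mathcal P_k$. Put
$$\beta=\frac s{1-s},\qquad \mathbb H_k=e^{-\beta r}\mathcal P_k\ominus e^{-\beta r}\mathcal P_{k-1}.$$
Then $\dim\mathbb H_k=\nu_k$. The next lemma extends the diagonalization of $\mathcal T^2$ in [HR2, §3.3].

**Lemma 5.** We have $\mathbb H=\bigoplus_k\mathbb H_k$, and $\mathcal T$ acts on $\mathbb H_k$ as multiplication by $(-1)^k\sqrt{\rho_k}$. In particular, $\mathcal T$ is injective and $\mathcal S$ has infinite rank.

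*Proof.* At $y=\beta$, the right side of (5) equals
$$(1-s)^ae^{-\beta\operatorname{tr}T}\operatorname{etr}(-(1-s)Y)\,J(-sT,Y).$$
Comparing coefficients of $C_\kappa(Y)$ with $|\kappa|=k$ gives
$$\mathcal T(e^{-\beta r}C_\kappa)\in(1-s)^a(-s)^ke^{-\beta r}C_\kappa+e^{-\beta r}\mathcal P_{k-1}.$$
Self-adjointness now gives the action on $\mathbb H_k$. The $\mathbb H_k$ span $\mathbb H$ because polynomials are dense in $L^2$ of a measure with an exponential moment. ∎

### Proof of Theorem 2(a) and (b)

Let $\mathbb H_{\rm rad}$ be the subspace of functions of $r$. It has the orthonormal Laguerre basis
$$\mathfrak l_k=(1+2\beta)^{a/2}c_k^{-1/2}e^{-\beta r}L_k^{(a-1)}\big((1+2\beta)r\big).$$
Averaging an element of $\mathcal P_{k-1}$ over $\Theta$ gives a polynomial in $r$ of degree less than $k$. Hence $\mathfrak l_k\in\mathbb H_k$.

By (6), $\mathcal S$ preserves $\mathbb H_{\rm rad}$ and equals $\mathcal T^2$ on its orthogonal complement. The complement therefore contributes the eigenvalue $\rho_k$ exactly $\nu_k-1$ times.

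On $\mathbb H_{\rm rad}$, the nonzero eigenvalues of $\mathcal S$ agree, with multiplicities, with those of $(I-\Pi)\mathcal T^2(I-\Pi)$. The Laplace transform of a Laguerre polynomial gives
$$\langle e^{-yr},\mathfrak l_k\rangle=(1+2\beta)^{a/2}c_k^{1/2}(y-\beta)^k(1+\beta+y)^{-a-k}.$$
Consequently
$$w_k:=\langle1,\mathfrak l_k\rangle^2=(1-q)^ac_kq^k,\qquad \frac{\langle r,\mathfrak l_k\rangle}{\langle1,\mathfrak l_k\rangle}=\frac k\beta+\frac{a+k}{1+\beta}.$$
The coordinates $f_k=\langle f,\mathfrak l_k\rangle/\langle1,\mathfrak l_k\rangle$ identify $\mathbb H_{\rm rad}$ with $\ell^2(w)$. They take $\operatorname{span}\{1,r\}$ to $\operatorname{span}\{1,k\}$, and $\mathcal T^2$ to multiplication by $\rho_k$. The eigenvalue problem for $z>0$ becomes
$$(\rho_k-z)f_k=u+vk\ \ \text{for some }u,v\in\mathbb R,\qquad \sum_kw_kf_k=\sum_kw_kkf_k=0. \tag{7}$$

Suppose $z\notin\{\rho_k\}$. Then $f_k=(u+vk)/(\rho_k-z)$ lies in $\ell^2(w)$, and the solutions of (7) correspond to the null vectors $(u,v)$ of the matrix $(A_{i+j}(z))_{i,j=0,1}$. Write $z=\rho_0q^x$ with $x$ real. Then
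$$xA_0(z)-A_1(z)=\sum_kc_kq^k\frac{x-k}{\rho_k-z}>0,$$
since every term is positive. So the matrix is nonzero and its null space has dimension at most one. This proves (a).

Suppose $z=\rho_l$. Then (7) forces $u=-vl$, so $f_k=v(k-l)/(\rho_k-\rho_l)$ for $k\ne l$. The constraint $\sum w_kf_k=0$ determines $f_l$. The remaining constraint, $\sum w_k(k-l)f_k=0$, reads $vF_l=0$. This proves (b). ∎

### Proof of Theorem 2(c)

Set $c_k=0$ for $k<0$. Then
$$F_l=\sum_{j\ge1}\frac{j^2}{1-q^j}\,(c_{l-j}-q^jc_{l+j}). \tag{8}$$
In particular $F_0<0$.

*Uniqueness for $a\ge1$.* The ratio $c_{k+1}/c_k=(a+k)/(1+k)$ is nonincreasing. So $c_{l-j}/c_l$ is nondecreasing in $l$, and $c_{l+j}/c_l$ is nonincreasing. A new positive term appears when $l$ increases by one. Hence $F_l/c_l$ is strictly increasing and vanishes at most once.

*A positivity criterion.* Put
$$\pi_k=c_ks^k,\qquad D_j=\pi_{l-j}-\pi_{l+j},\qquad \omega_j=\frac j{s^{-j}-s^j}.$$
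The sequence $\omega_j$ is strictly decreasing. By (8) and the binomial series,
$$s^lF_l=\sum_{j\ge1}j\omega_jD_j,\qquad \sum_{j\ge1}jD_j=\sum_k(l-k)\pi_k=(1-s)^{-a}\big(l-m(1-s)\big). \tag{9}$$

We claim that if $l=1$ or $a\ge1$, there is $j_0\ge1$ with $D_j\ge0$ for $j<j_0$ and $D_j<0$ for $j\ge j_0$. We always have $D_j<0$ for $j>l$, which settles the case $l=1$.

If $a\ge1$, the function $\lambda(x)=\log\frac{s(a+x)}{1+x}$ is convex on $[0,\infty)$. The sequence $\log(\pi_{l+j}/\pi_{l-j})$, $0\le j\le l$, starts at zero. Its increments $\lambda(l+j)+\lambda(l-j-1)$ are nondecreasing in $j$, by convexity. Once positive, the sequence therefore stays positive. This proves the claim.

The claim gives $\sum j\omega_jD_j>\omega_{j_0}\sum jD_j$. By (9),
$$F_l>0\quad\text{whenever } l\ge m(1-s)\text{ and either } l=1\text{ or }a\ge1. \tag{10}$$

*The case $a<1$.* This occurs only for $m=1$, and then $F_1>0$ by (10). Now $c_k$ is decreasing, and $l^2/(1-q^l)\ge1/(1-q)$ for $l\ge1$. Keep only $j=l$ among the positive terms of (8). This gives $F_l\ge F_1>0$ for all $l\ge1$.

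*The exceptional shapes.* Let $m\ge2$, so that $a\ge1$, and let $1\le l\le m-1$. As $\alpha\to\infty$, we have $s\to0$ and $as\to m$, so $\pi_k\to m^k/k!$. Also $\omega_1/s\to1$, $\sup_{j\ge2}\omega_j/s\to0$, and $\sum j|D_j|\le(1-s)^{-a}(l+m)$ stays bounded. Thus
$$s^{l-1}F_l\longrightarrow\frac{m^{l-1}}{(l-1)!}\Big(1-\frac{m^2}{l(l+1)}\Big)<0 .$$
Since $F_l$ is real-analytic in $\alpha>0$, it has finitely many zeros in $[\frac12,\infty)$.

At $\alpha=(m-1)^2/m\ge(m-1)/2$ we have $s=1/m$, so $F_{m-1}>0$ by (10). Hence $F_{m-1}$ vanishes at some larger $\alpha$, which lies in $\Lambda_m$. ∎

## 4. Expansion of the characteristic function

### 4.1 A stochastic expansion, and Theorem 1(a)

Let $\mu(B)=E\,\Xi(B,X)$. It is smooth by (3), and $\mu(0)=\mu_0$. Fix $p\ge1$ and define
$$\zeta(X)=\Big(X/\alpha-I,\ \big(D^k\Xi(0,X)-D^k\mu(0)\big)_{0\le k\le2p}\Big).$$
This is a centred random element, with all moments finite, of a separable Hilbert space $\mathbb K$. Write the points of $\mathbb K$ as $w=(u,w^{(0)},\dots,w^{(2p)})$. Put $W_n=n^{-1/2}\sum_j\zeta(X_j)$. Every moment of $\|W_n\|$ is bounded in $n$. In particular, $P(\|B_n\|>\frac12)$ decays faster than any power of $n$.

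Taylor-expand (4) in $B_n$ through order $2p$. On the event $\|B_n\|\le\frac12$ we get
$$Z_n=\sum_{k<2p}n^{-k/2}Q_k(W_n)+n^{-p}\varrho_n,\qquad Q_k(w)=\frac{w^{(k)}[u^k]}{k!}+\frac{D^{k+1}\mu(0)[u^{k+1}]}{(k+1)!}. \tag{11}$$
Here $Q_k$ is a continuous homogeneous polynomial of degree $k+1$. By (3),
$$\|\varrho_n\|\le C\|W_n\|^{2p+1}\,\frac1n\sum_j(1+\operatorname{tr}X_j)^N,$$
and every moment of the right side is bounded in $n$.

We next identify $\xi=Q_0(\zeta(X))$. The function $\mu$ is invariant under orthogonal conjugation, and $\mu(yI)(T)=\operatorname{etr}(-T/(\alpha(1+y)))$. Hence $D\mu(0)[B]=m^{-1}(\operatorname{tr}B)\mu_1$. It follows that
$$\xi=\Phi(X/\alpha)-\mu_0+\frac{r-a}a\mu_1,\qquad \langle\xi,h\rangle=\big((I-\Pi)\mathcal Th\big)(X). \tag{12}$$
By (6), $\xi$ has covariance $\mathcal S$. Theorem 1(a) now follows from (11) and the central limit theorem in Hilbert space.

Let $W$ be a centred Gaussian element with the covariance of $\zeta$, and take $Z=Q_0(W)$. Let $e_i$ be orthonormal eigenvectors of $\mathcal S$ for the $\delta_i$, and put $g_i=\langle Z,e_i\rangle/\sqrt{\delta_i}$. For every $D$, Gaussian regression gives
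$$W=\sum_{i\le D}g_iv_i+W^*,\qquad \|Z\|^2=\sum_{i\le D}\delta_ig_i^2+\|Q_0(W^*)\|^2. \tag{13}$$
Here $v_i=E[g_iW]$, $Q_0(v_i)=\sqrt{\delta_i}\,e_i$, and $W^*$ is independent of $g_1,\dots,g_D$.

### 4.2 Smooth functions of $W_n$

The following expansion is of a standard type. We include a proof.

For smooth $F:\mathbb K\to\mathbb C$ whose derivatives have polynomial growth, put
$$\|F\|_{M,L}=\max_{k\le M}\sup_w\frac{\|D^kF(w)\|}{(1+\|w\|)^L},\qquad \mathsf M_kF(w)=E\,D^kF(w)[\zeta^k].$$

**Lemma 6.** There are polynomials $\mathcal D_j$ in the operators $\mathsf M_k$, whose monomials have total differential order congruent to $j$ modulo 2, with the following property. For each $h\ge1$ there is $M$ such that, for each $L$,
$$\Big|EF(W_n)-\sum_{j<h}n^{-j/2}E\,\mathcal D_jF(W)\Big|\le Cn^{-h/2}\|F\|_{M,L}.$$
The first three are
$$\mathcal D_0=I,\qquad \mathcal D_1=\tfrac16\mathsf M_3,\qquad \mathcal D_2=\tfrac1{72}\mathsf M_3^2+\tfrac1{24}(\mathsf M_4-3\mathsf M_2^2).$$

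*Proof.* Consider the commuting operators
$$\mathsf AF(w)=EF(w+\zeta/\sqrt n),\qquad \mathsf G_\tau F(w)=EF(w+\sqrt\tau\,W),\qquad \Delta=\mathsf A-\mathsf G_{1/n}.$$
By the moment bounds, the operators $\mathsf G_\tau\mathsf A^i$ with $\tau\le1$ and $i\le n$ are uniformly bounded in each norm $\|\cdot\|_{M,L}$.

Taylor's formula expands $\Delta$ as
$$\sum_{k\ge3}\frac{n^{-k/2}}{k!}(\mathsf M_k-\mathsf M_k'),$$
where $\mathsf M_k'=0$ for odd $k$ and $\mathsf M_k'=(k-1)!!\,\mathsf M_2^{k/2}$ for even $k$. Stopping before order $k$ leaves an operator of norm $O(n^{-k/2})$ from $\|\cdot\|_{M+k,L}$ to $\|\cdot\|_{M,L}$.

For $n\ge h$ we have the algebraic identity
$$\mathsf A^n=\sum_{k<h}\binom nk\Delta^k\mathsf G_{1-k/n}+\Delta^h\sum_{i=0}^{n-h}\binom{i+h-1}{h-1}\mathsf G_{i/n}\mathsf A^{n-h-i}.$$
The coefficients in the last sum add up to $\binom nh$. So the last term is $O(n^hn^{-3h/2})=O(n^{-h/2})$.

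In the first sum, insert the expansion of $\Delta$, and Taylor-expand $\mathsf G_{1-k/n}$ about $\tau=1$ using $\partial_\tau\mathsf G_\tau=\frac12\mathsf G_\tau\mathsf M_2$. Collect powers of $n^{-1/2}$ and evaluate at $w=0$. Odd powers arise only from the odd-order terms of $\Delta$, which gives the parity statement. ∎

Let $\varphi_n(t)=E\exp(it\mathbf T_n^2)$.

**Proposition 7.** There are Schwartz functions $\psi_j$, with $\psi_0(t)=Ee^{it\|Z\|^2}$, such that for each $p$ there are $C,N$ with
$$\Big|\varphi_n(t)-\sum_{j<p}n^{-j}\psi_j(t)\Big|\le C(1+|t|)^Nn^{-p}\qquad(t\in\mathbb R).$$

*Proof.* For $k<2p$ put $R_k=\sum_{i+j=k}\langle Q_i,Q_j\rangle$. This polynomial is homogeneous of degree $k+2$. With $z=it$, define $H_k(w)$ by the formal series
$$\exp\Big(z\sum_{k<2p}\epsilon^kR_k(w)\Big)=\sum_k\epsilon^kH_k(w).$$
Then $H_k$ is $e^{zR_0}$ times a polynomial in $(z,w)$, and $H_k(-w)=(-1)^kH_k(w)$.

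Use (11) and the inequality $|e^{iy}-\sum_{k<2p}(iy)^k/k!|\le|y|^{2p}$, with $y=t(\mathbf T_n^2-R_0(W_n))$. The event $\|B_n\|>\frac12$ is negligible by the Cauchy–Schwarz inequality. We obtain
$$\varphi_n(t)=\sum_{k<2p}n^{-k/2}EH_k(W_n)+O\big((1+|t|)^Nn^{-p}\big).$$

Given $M$, we have $\|H_k\|_{M,L}\le C(1+|t|)^N$ for suitable $L,N$. Apply Lemma 6 to each $H_k$. If $j+k$ is odd, then $\mathcal D_jH_k$ is an odd function and has Gaussian mean zero. The asserted estimate follows, with
$$\psi_j(t)=\sum_{k=0}^{2j}E\,\mathcal D_{2j-k}H_k(W). \tag{14}$$
By uniqueness of asymptotic expansions, $\psi_j$ does not depend on $p$.

Each $\psi_j$, and each of its derivatives, has the form $E[e^{it\|Z\|^2}\mathsf P(t,W)]$ for a polynomial $\mathsf P$. Insert (13) and expand $\mathsf P$ in $g_1,\dots,g_D$. Since
$$|E[g_i^ke^{it\delta_ig_i^2}]|\le C(1+|t|)^{-1/2},$$
the expectation is $O((1+|t|)^{\deg_t\mathsf P-D/2})$. By Lemma 5, $D$ can be arbitrarily large. So $\psi_j$ is a Schwartz function. ∎

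## 5. Large frequencies

We write $O(n^{-\infty})$ for a quantity that is $O(n^{-k})$ for every $k$.

We first treat the statistic without parameter estimation. Put
$$\eta(X)=\Phi(X/\alpha)-\mu_0,\qquad V_n=\Big\|n^{-1/2}\sum_j\eta(X_j)\Big\|^2 .$$

**Lemma 8.** For $0<\varepsilon\le\frac12$,
$$\sup_{|t|\ge n^\varepsilon}\ \sup_U\big|E\exp\big(itV_n+i\operatorname{tr}UB_n\big)\big|=O(n^{-\infty}),$$
where $U$ ranges over all real symmetric matrices.

*Proof.* **Step 1: symmetrization.** Write $n^{-1/2}\sum\eta(X_j)=S_1+S_2$, where $S_1$ involves the first $\lfloor n/2\rfloor$ observations. The phase is the sum of $2t\langle S_1,S_2\rangle$, a function of the first half of the sample, and a function of the second half.

Let $\tilde S$ be the difference of two independent copies of $S_2$, and put $\gamma(h)=Ee^{i\langle\eta(X),h\rangle}$. Apply the Cauchy–Schwarz inequality in the first half and expand the square. This gives
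$$\big|E\exp(itV_n+i\operatorname{tr}UB_n)\big|^2\le E\,\big|\gamma(2tn^{-1/2}\tilde S)\big|^{\lfloor n/2\rfloor}. \tag{15}$$

**Step 2: $\tilde S$ is rarely degenerate.** The nonzero eigenvalues $x=(x_1,\dots,x_\ell)$ of $X$ have a positive continuous density on $\{x_1>\dots>x_\ell>0\}$. Fix a closed cube $\mathcal Q$ in this set. For $h\in\mathbb H$ put
$$f_h(x)=\langle\Phi(\operatorname{diag}(x,0)/\alpha),h\rangle=(\mathcal Th)(\operatorname{diag}(x,0)).$$
By Lemma 4, $\|f_h\|_{C^2(\mathcal Q)}\le C\|h\|$, and $\partial_1f_h(x)=\langle v(x),h\rangle$ for some $v(x)\in\mathbb H$.

By Lemma 5, the range of $\mathcal T$ contains all the functions $e^{-\beta r}r^k$. Their $x_1$-derivatives are linearly independent on $\mathcal Q$. So the vectors $v(x)$, with $x$ interior to $\mathcal Q$, span an infinite-dimensional space.

On the other hand, $\langle\eta(X),h\rangle$ has variance zero only if $\mathcal Th$ is constant. Such $h$ form a space of dimension at most one. Hence, for every $D$, there are interior points $x^1,\dots,x^D$ such that the vector $(\langle v(x^i),\eta(X)\rangle)_{i\le D}$ has nonsingular covariance.

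Esseen's concentration inequality [E] states that a sum of $k$ i.i.d. nondegenerate vectors in $\mathbb R^D$ lies in any given unit ball with probability at most $Ck^{-D/2}$. Put $\lambda=n^{\varepsilon/(2\ell+6)}$. Covering a cube of side $2\sqrt n/\lambda$ by unit balls gives
$$P\Big(\max_{i\le D}|\langle v(x^i),\tilde S\rangle|<\lambda^{-1}\Big)\le C\lambda^{-D}.$$
Markov's inequality gives $P(\|\tilde S\|>\lambda)\le C\lambda^{-D}$. So, outside an event of probability $C\lambda^{-D}$, the vector $h=\tilde S$ satisfies
$$\|h\|\le\lambda\quad\text{and}\quad\sigma:=|\partial_1f_h(x^i)|\ge\lambda^{-1}\ \text{ for some } i\le D. \tag{16}$$

**Step 3: an oscillatory integral.** Assume (16). On the cube with centre $x^i$ and side $L=c\lambda^{-2}$, the derivative $\partial_1f_h$ has constant sign and modulus in $[\sigma/2,2\sigma]$.

For $\tau\ne0$, choose $\vartheta$ so that
$$1-|\gamma(\tau h)|=E[1-\cos(\tau f_h-\vartheta)].$$
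Over any interval of length $d$, the integral of $1-\cos y$ is at least $d-2|\sin(d/2)|\ge c\,d\min(1,d^2)$.

On each segment of the small cube parallel to the $x_1$-axis, substitute $y=\tau f_h-\vartheta$. The image has length at least $|\tau|\sigma L/2$, and $|dy/dx_1|\le2|\tau|\sigma$. Integrating over the other coordinates gives
$$1-|\gamma(\tau h)|\ge cL^\ell\min(1,\tau^2\sigma^2L^2)\ge c\lambda^{-2\ell-6}\min(1,\tau^2).$$

Take $\tau=2t/\sqrt n$ with $|t|\ge n^\varepsilon$. The right side is then at least $cn^{\varepsilon-1}$. So (15) is at most $e^{-cn^\varepsilon}+C\lambda^{-D}$. Since $D$ is arbitrary, the lemma follows. ∎

The uniformity in $U$ lets us restore the estimated parameter.

**Proposition 9.** For $0<\varepsilon\le\frac12$ and $p\ge1$,
$$\sup_{n^\varepsilon\le|t|\le n^p}|\varphi_n(t)|=O(n^{-\infty}).$$

*Proof.* The law $W_m(\alpha,\Sigma)$ has density $(\det\Sigma)^\alpha\operatorname{etr}(-(\Sigma-I)X)$ with respect to $P_0$, also in the singular case. So $\bar X$ is complete and sufficient for $\Sigma$. Since $\mathbf T_n^2$ is ancillary, Basu's theorem shows that it is independent of $B_n$.

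Let $\chi$ be a smooth function on the symmetric matrices with $0\le\chi\le1$, equal to one on $\|B\|\le\frac12$ and zero for $\|B\|\ge1$. For $0<\delta\le1/n$ put $\chi_n=\chi(B_n/\delta)$. By independence,
$$\varphi_n(t)\,E\chi_n=E\big[e^{it\mathbf T_n^2}\chi_n\big]. \tag{17}$$
We need three estimates, for large $n$.

First, where $\chi_n\ne0$ we have $\operatorname{tr}X_j\le Cn$ for all $j$. By (3) and (4), $|\mathbf T_n^2-V_n|\le Cn^N\delta$ there, with $C,N$ independent of $\delta$.

Second, write $\chi$ as the Fourier transform of an integrable function. Lemma 8 then gives $E[e^{itV_n}\chi_n]=O(n^{-\infty})$, uniformly in $\delta$ and in $|t|\ge n^\varepsilon$.

Third, $E\chi_n\ge c\,\delta^{m(m+1)/2}$. To see this, note that $I+B_n$ has density proportional to
$$(\det Y)^{-(m+1)/2}\big[\det Y\operatorname{etr}(-Y)\big]^{n\alpha}.$$
The bracket is maximal at $Y=I$. So on $\|Y-I\|\le1/n$, the density is at least a constant multiple of its supremum over $\|Y-I\|\le\frac12$. That supremum is bounded below, because $P(\|B_n\|\le\frac12)\to1$.

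Inserting these estimates in (17) gives, for $n^\varepsilon\le|t|\le n^p$,
$$|\varphi_n(t)|\le Cn^{p+N}\delta+\delta^{-m(m+1)/2}\,O(n^{-\infty}).$$
Take $\delta=n^{-k}$ with $k$ arbitrarily large. ∎

### Proof of Theorem 1(b)

Uniqueness of the expansion in Proposition 7 gives $\psi_j(-t)=\overline{\psi_j(t)}$, and $\psi_j(0)=0$ for $j\ge1$. Define the real, bounded, smooth functions
$$G_j(x)=\int_{-\infty}^x\frac1{2\pi}\int_{\mathbb R}e^{-ity}\psi_j(t)\,dt\,dy .$$
For $j=0$ this agrees with the earlier definition. Put $\tilde\varphi_n=\sum_{j\le p}n^{-j}\psi_j$. Esseen's smoothing inequality [F, XVI.3] gives
$$\sup_x\Big|P(\mathbf T_n^2\le x)-\sum_{j\le p}n^{-j}G_j(x)\Big|\le C\int_{|t|\le n^p}\frac{|\varphi_n(t)-\tilde\varphi_n(t)|}{|t|}\,dt+Cn^{-p}.$$

Since $\operatorname{tr}Y_j\le mn$, Lemma 4 gives a deterministic bound $\mathbf T_n^2\le Cn^{N_0}$. Let $N\ge1$ be the exponent in Proposition 7 for $p+1$, and put $\varepsilon=1/(2N)$. Split the integral into three ranges.

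- For $|t|\le n^{-N_0-p}$, the integrand is $O(n^{N_0})$. The contribution is $O(n^{-p})$.
- For $n^{-N_0-p}\le|t|\le n^\varepsilon$, Proposition 7 gives a contribution $O(n^{-p-1/2}\log n)$.
- For $n^\varepsilon\le|t|\le n^p$, Proposition 9 and the rapid decay of the $\psi_j$ give $O(n^{-\infty})$.

Absorbing $n^{-p}G_p$ into the error completes the proof. ∎

## 6. The rate is exact

Assume $\ell\ge2$, and consider the cubic form $\mathsf k(h)=E\langle\xi,h\rangle^3$ on $\mathbb H$.

**Lemma 10.** The form $\mathsf k$ does not vanish identically on $\ker(\mathcal S-\rho_4)$.

*Proof.* Put $y_2=\operatorname{tr}\Theta^2-E\operatorname{tr}\Theta^2$. Let $y_4$ be the component of $y_2^2$ orthogonal, in $L^2(\Theta)$, to $\{f(\Theta):f\in\mathcal P_3\}$.

The eigenvalues of $\Theta$ have a positive density on an open subset of a simplex of dimension $\ell-1\ge1$. On that set, $y_2^2$ is a polynomial of degree exactly four. Hence $y_4\ne0$.

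Choose a nonzero polynomial $\pi$ of degree at most two satisfying the two linear conditions
$$E[e^{-2\beta r}r^4\pi(r)]=E[e^{-2\beta r}r^5\pi(r)]=0.$$
Set
$$f_1=e^{-\beta r}r^2\pi(r)\,y_2,\qquad f_2=e^{-\beta r}r^4y_4 .$$
Both lie in $e^{-\beta r}\mathcal P_4$ and are orthogonal to $\mathbb H_{\rm rad}$.

The space $\mathcal P_3$ is spanned by homogeneous polynomials $r^jf(\Theta)$ with $j\le3$, where $f$ is constant if $j\le1$. So $f_1$ and $f_2$ are also orthogonal to $e^{-\beta r}\mathcal P_3$, and they lie in $\mathbb H_4$.

By Lemma 5, (6) and (12), we have $\mathcal Sf_i=\rho_4f_i$ and $\langle\xi,f_i\rangle=\sqrt{\rho_4}\,f_i(X)$. Finally,
$$E[f_1^2f_2]=E[e^{-3\beta r}r^8\pi(r)^2]\;E[y_4^2]>0 .$$
So the polynomial $x\mapsto\mathsf k(f_1+xf_2)$ has a nonzero linear coefficient. ∎

### Proof of Theorem 1(c)

It suffices to prove $\psi_1\not\equiv0$. We do so by finding a pole in an analytic continuation.

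With $z=it$, formula (14) gives
$$\psi_1(t)=E\big[(\mathcal D_2H_0+\mathcal D_1H_1+H_2)(W)\big]=E\big[e^{zR_0(W)}\mathsf P(z,W)\big],$$
where
$$H_0=e^{zR_0},\qquad H_1=zR_1e^{zR_0},\qquad H_2=(zR_2+\tfrac12z^2R_1^2)e^{zR_0}.$$
The polynomial $\mathsf P$ has degree at most six in $w$. Degree six arises only when all derivatives fall on the exponential. So the part of degree six is
$$\mathsf P^{(6)}(z,w)=\frac12\Big(\frac{(2z)^3}6\,\mathsf k(Q_0(w))+zR_1(w)\Big)^2. \tag{18}$$

Use (13) with $D$ chosen so that $\delta_D=\rho_4>\delta_{D+1}$. For $h\in\mathbb H$, the matrix $E[\langle\xi,h\rangle X]$ commutes with $O(m)$, so it is scalar. Its trace is zero by (12). Therefore every $v_i$ has $u$-component zero. Since $Q_1$ vanishes when $u=0$,
$$R_1=0\quad\text{on }\operatorname{span}\{v_1,\dots,v_D\}. \tag{19}$$

Expand $\mathsf P(z,\sum g_iv_i+W^*)=\sum_{\mathbf j}g^{\mathbf j}\,\mathsf P_{\mathbf j}(z,W^*)$ over multi-indices $\mathbf j$, and integrate in $g$. This gives
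$$\psi_1(t)=\Upsilon(z)\prod_{i\le D}(1-2z\delta_i)^{-1/2},$$
where
$$\Upsilon(z)=\sum_{|\mathbf j|\le3}\frac{E[g^{2\mathbf j}]}{\prod_{i\le D}(1-2z\delta_i)^{j_i}}\;E\big[e^{z\|Q_0(W^*)\|^2}\mathsf P_{2\mathbf j}(z,W^*)\big].$$
By Hölder's inequality, the last expectations are holomorphic for $\operatorname{Re}z<1/(2\delta_{D+1})$. So $\Upsilon$ is meromorphic on this half-plane, which contains $z_0=1/(2\rho_4)$.

A pole of order three at $z_0$ can come only from multi-indices with $|\mathbf j|=3$ supported on $\mathcal I=\{i:\delta_i=\rho_4\}$. By (18) and (19),
$$\lim_{z\to z_0}(1-2z\rho_4)^3\,\Upsilon(z)=\frac{(2z_0)^6}{72}\;E\big[e^{z_0\|Q_0(W^*)\|^2}\big]\;E\Big[\mathsf k\Big(\sqrt{\rho_4}\sum_{i\in\mathcal I}g_ie_i\Big)^2\Big].$$
This is positive by Lemma 10. By the identity theorem, $\Upsilon$ does not vanish identically on the imaginary axis. Hence $\psi_1\not\equiv0$ and $G_1\not\equiv0$.

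Part (b) with $p=2$ shows that the limit in (c) equals $\sup_x|G_1(x)|$. ∎

## 7. Proof of Theorem 3

By the Cauchy–Schwarz inequality, every moment of $\operatorname{tr}X$ under $P_\theta$ is bounded uniformly in $\theta$. Together with (3) and $E_\theta X=\alpha I$, this gives
$$b(\theta)\le C,\qquad E_\theta\|\sqrt nB_n\|^4\le C,\qquad P_\theta(\|B_n\|>\tfrac12)\le C/n .$$

On the event $\|B_n\|\le\frac12$, formulas (3) and (4) and the triangle inequality give
$$|\mathbf T_n-\sqrt n\,b(\theta)|\le\Big\|\frac1{\sqrt n}\sum_j\big(\Xi(0,X_j)-E_\theta\Xi(0,X)\big)\Big\|+C\|\sqrt nB_n\|\,\frac1n\sum_j(1+\operatorname{tr}X_j)^N .$$
The second moment of the right side is bounded uniformly in $n$ and $\theta$. By Chebyshev's inequality, the probability in Theorem 3 is at most
$$\frac C{\varepsilon^2n\,b(\theta)^2}+\frac Cn .$$
Since $b(\theta)\le C$, the theorem follows. ∎
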